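\documentclass[a4paper]{jpconf}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\lb}{\bar{\lambda}}
\newcommand{\So}{\hat{S}}
\newcommand{\p}{{+}}
\newcommand{\m}{{-}}
\DeclareMathOperator{\Res}{Res}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Gluon amplitudes and the exact range of their soft reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An inverse soft limit adds a gluon to an amplitude through a soft factor and a shift of the two neighbouring momenta. We determine which colour-ordered gluon tree amplitudes are linear combinations of iterated inverse soft limits. A non-zero amplitude has this form if and only if its cyclic sequence of helicities contains neither $\p\p\m\m\p\p\m\m$ nor $\p\p\m\p\m\m\p\m$ as a subsequence. The reconstruction therefore works for every NMHV amplitude and first fails at eight points. We also prove an inclusion--exclusion identity that reduces every N$^k$MHV amplitude, $k\geq1$, to amplitudes with at most $5k+2$ legs.
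\end{abstract}

\section{Introduction}

On-shell methods compute tree amplitudes from smaller ones. The Britto--Cachazo--Feng--Witten (BCFW) recursion \cite{BCFW} does so by gluing two amplitudes together. The inverse soft limit \cite{ACCK,Bullimore} needs only one. It starts from the soft theorem \cite{Weinberg},
\begin{equation}
A_n\xrightarrow{\quad p_s\to0\quad}\So_s\,A_{n-1},
\end{equation}
and applies the operator $\So_s$ at finite $p_s$. The question is whether sums of such terms can give the whole amplitude.

In $\mathcal N=4$ super Yang--Mills theory they can, as shown by Nandan and Wen \cite{NandanWen} (see also section 16 of \cite{Grass}). The gluon components of that construction pass through states of other helicities, so it does not answer the question for gluon soft operators. For these, Boucher-Veronneau and Larkoski \cite{BL} treated all amplitudes up to seven points, the NMHV amplitudes at eight points, and some classes of NMHV amplitudes at any multiplicity.

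Rasoanaivo \cite{Ras1} separated an amplitude into a \emph{soft core} $\So_sA_{n-1}$ and a remaining \emph{soft shell}. On the basis of examples, he proposed that every amplitude is a combination of at most three soft cores, and left the general algorithm open. A two-term recursion for split-helicity amplitudes was then observed in \cite{Ras2} and proved in \cite{Ras3}; it goes back to their BCFW solution \cite{Split}. Rodina \cite{Rodina} showed that soft theorems fix amplitudes within a local ansatz, and raised the problem of turning this into an inverse soft construction.

Here we settle the question for all multiplicities and helicities. We regard the helicities as a cyclic word $h$ in the letters $\pm$. A \emph{subword} is obtained by deleting letters, which need not be adjacent.

\begin{theorem}\label{main}
A non-zero gluon tree amplitude $A(h)$ is a linear combination of iterated inverse soft limits of four-gluon amplitudes if and only if $h$ contains neither of the cyclic subwords
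\begin{equation}
w_1=\p\p\m\m\p\p\m\m,\qquad w_2=\p\p\m\p\m\m\p\m .
\end{equation}
When such a combination exists, it can be chosen with integer coefficients.
\end{theorem}

The positive half covers all NMHV amplitudes, as well as non-split families of unbounded MHV degree. The negative half shows that the general algorithm sought in \cite{Ras1} does not exist. Section 2 defines the soft operators and gives a criterion for the residues that they cannot produce. Section 3 proves Theorem \ref{main} and then gives a formula for soft shells that holds in every N$^k$MHV sector. Section 4 concludes.

\section{The helicity soft operators and their poles}

We write $p_i=\lambda_i\lb_i$ and $P_{i\dots j}=p_i+\dots+p_j$. Amplitudes are rational functions on the variety $K_n$ of complex spinors that conserve momentum. The word with leg $s$ deleted is $h\backslash s$. If $s$ has neighbours $i,j$ and $h_s=+$, the soft operator is \cite{BL,Ras1}
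\begin{equation}\label{soft}
\So_sf=\frac{\ab{ij}}{\ab{is}\ab{sj}}\;f\circ\pi_s,\qquad
\pi_s:\quad \lb_i'=\lb_i+\frac{\ab{js}}{\ab{ji}}\lb_s,\quad
\lb_j'=\lb_j+\frac{\ab{is}}{\ab{ij}}\lb_s ,
\end{equation}
where $\pi_s:K_n\to K_{n-1}$ drops leg $s$ and keeps the other spinors. For $h_s=-$ we exchange $\lambda$ and $\lb$. The type of $\So_s$ is always the helicity of $s$.

We choose the sign of the negative-helicity states so that the MHV and $\overline{\rm MHV}$ amplitudes are $\ab{ab}^4/\prod\ab{i\,i{+}1}$ \cite{PT} and $[ab]^4/\prod[i\,i{+}1]$. Then
\begin{equation}\label{mhv}
A(h)=\So_sA(h\backslash s)\qquad\text{for MHV with }h_s=+,\ \text{ and for }\overline{\rm MHV}\text{ with }h_s=-.
\end{equation}
For $n\geq4$, an amplitude with fewer than two gluons of one helicity vanishes at generic kinematics.

A \emph{string} is a product of soft operators acting on a four-gluon amplitude. By \eqref{mhv} one could equally start from three gluons. We call $A(h)$ \emph{constructible} if it is a linear combination, with constant coefficients, of strings with helicities $h$. This property is invariant under rotation, reflection and parity.

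The map $\pi_s$ and the spinors $\lambda_s,\lb_s$ give coordinates on $K_n$. A \emph{motion} of $s$ is a vector field that varies $\lambda_s,\lb_s$ at fixed $\pi_s$. We use three properties of motions.
\begin{itemize}
\item[(M1)] For $h_s=+$, a motion changes only $\lambda_s,\lb_s,\lb_i,\lb_j$, and it fixes $p_i+p_s+p_j$. Any one of these four spinors can be moved in any direction. The case $h_s=-$ is the conjugate.
\item[(M2)] Let $P$ be the momentum of a channel with at least three legs on each side. If $s$ is one of the four legs next to the cut, some motion of $s$ is transverse to $P^2=0$. Indeed, let $h_s=+$, and let $P$ contain $s$ and $j$ but not $i$. Then $P=P'+\frac{\ab{js}}{\ab{ji}}\lambda_i\lb_s$ with $P'$ fixed and $\lb_s$ free. Motions of the other legs fix $P$.
\item[(M3)] Let $Z_a$ be the momentum twistors \cite{Hodges,MS} and $W_a\propto(Z_{a-1}Z_aZ_{a+1})$ their conjugates. The map $\pi_s$ deletes $Z_s$ if $h_s=+$, and $W_s$ if $h_s=-$ \cite{Bullimore,AllLoop}. A motion varies that twistor freely.
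\end{itemize}

A \emph{flag} is a chain $K_n=\Sigma_0\supset\Sigma_1\supset\dots\supset\Sigma_r$ of irreducible subvarieties. Near a generic point of $\Sigma_r$ it is given by $\Sigma_m=\{t_1=\dots=t_m=0\}$, where the $t_m$ are part of a coordinate system. We expand a rational function as a Laurent series in $t_1$, then expand the coefficients in $t_2$, and so on. The coefficient of $1/(t_1\cdots t_r)$ is denoted by $\Res$. It is linear, and for simple poles it is the usual iterated residue.

We say that step $m$ \emph{excludes} leg $s$ if two conditions hold. First, the three brackets in the soft factor of $s$ are generically non-zero on $\Sigma_m$. Second, some motion of $s$ is tangent to $\Sigma_1,\dots,\Sigma_{m-1}$ but not to $\Sigma_m$.

\begin{lemma}\label{exclude}
Suppose that step $m$ excludes $s$. Let $f$ be any rational function on $K_{n-1}$, and let $u$ be regular at the generic point of $\Sigma_m$. Then the expansion of $u\,\So_sf$ contains no negative power of $t_m$. In particular $\Res(u\,\So_sf)=0$.
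\end{lemma}

\begin{proof}
Let $v$ be the motion, and let $q$ be the denominator of $f$ composed with $\pi_s$, so that $v(q)=0$. Divide $q$ by the largest possible power of $t_1$ and restrict to $\Sigma_1$. Repeat this with $t_2,\dots,t_{m-1}$, to obtain a non-zero function $q_*$ on $\Sigma_{m-1}$. Since $v$ is tangent at each stage, $v(q_*)$ is a regular multiple of $q_*$. If $q_*=t_m^aq'$ with $a>0$ and $q'\neq0$ on $\Sigma_m$, this forces $v(t_m)=0$ on $\Sigma_m$, contrary to the assumption. So $q_*\neq0$ on $\Sigma_m$. The coefficients of the expansion of $1/q$ in $t_1,\dots,t_{m-1}$ have only powers of $q_*$ as denominators, and all other factors of $u\,\So_sf$ are regular.
\end{proof}

The first condition of exclusion holds in every application below. Each $\Sigma_m$ is described by generic on-shell kinematics of the factors in a factorization, and the brackets that vanish on it do not belong to the soft factor being tested. We therefore check only the motions.

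\section{Soft decomposition}

\subsection{Soft structure of two eight-point amplitudes}

We begin with $w_2$, for which a single residue is enough.

\begin{proposition}\label{w2}
The amplitude $A(1^+,2^-,3^-,4^+,5^-,6^+,7^+,8^-)$ is not of the form $\sum_s\So_sf_s$ for any rational functions $f_s$.
\end{proposition}

\begin{proof}
Take the flag defined by $P_{1234}^2=0$, then $\ab{12}=0$, then $[56]=0$. The residue of the amplitude at the first step is proportional to
\begin{equation}
\sum_{\epsilon=\pm}A(1^+,2^-,3^-,4^+,-P^{\epsilon})\,A(P^{-\epsilon},5^-,6^+,7^+,8^-).
\end{equation}
The term $\epsilon=+$ is MHV${}\times\overline{\rm MHV}$ and has simple poles at $\ab{12}=0$ and $[56]=0$. The other term has no pole at $\ab{12}=0$. Hence $\Res A\neq0$.

By (M2), step 1 excludes legs $1,4,5,8$. Motions of $2^-$ and $3^-$ fix $P_{1234}$ and change $\ab{12}$, so step 2 excludes them. Motions of $6^+$ and $7^+$ fix $P_{1234}$ and $\ab{12}$ and change $[56]$, so step 3 excludes them. Lemma \ref{exclude} gives $\Res\So_sf_s=0$ for all eight legs.
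\end{proof}

For $w_1$ we isolate one of the functions $f_s$ and show that its residues are inconsistent.

\begin{proposition}\label{w1}
The amplitude $A=A(1^+,2^+,3^-,4^-,5^+,6^+,7^-,8^-)$ is not constructible.
\end{proposition}

\begin{proof}
Suppose that $A=\sum_s\So_sf_s$, where each $f_s$ is a combination of strings, and put $f=f_8$. Primes denote the spinors shifted by $\pi_8$. Let $z_1,\dots,z_7$ be the momentum twistors of the resulting seven-point configuration.

\medskip\noindent\emph{Step 1: conditions on $f$.}
Put $P=p_7'+p_1'=P_{781}$ and $Q=p_6+p_7'$. Consider the following two flags in $K_7$, and their preimages under $\pi_8$:
\begin{center}
\begin{tabular}{lccc}
\hline
 & step 1 & step 2 & step 3\\
\hline
flag I & $\ab{7'1'}=0$ & $[6P]=0$ & $\ab{23}=0$\\
flag II & $\ab{67'}=0$ & $[Q1]=0$ & $\ab{23}=0$\\
\hline
legs excluded & $1,2,6,7$ & $5$ & $3,4$\\
\hline
\end{tabular}
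\end{center}
The first divisor of flag I is $P_{781}^2=0$, so (M2) applies. The first divisor of flag II is
\begin{equation}
\langle6|7+8|1]\;\propto\;\ab{Z_6Z_8Z_1Z_2}\;\propto\;\ab{W_5W_6W_7W_1}=0 .
\end{equation}
It involves $Z_1,Z_2,Z_6$ and $W_7$, so (M3) applies. Motions of $5^+$ fix $\lambda_6,p_7,p_8,p_1$ and move $\lb_6$. They are therefore tangent to both first divisors and change $[6P]$ and $[Q1]$. Motions of $3^-$ and $4^-$ fix $p_6,p_7,p_8,p_1$ and change $\ab{23}$. This proves the last row of the table.

We also need the two divisors $D_x=\{\ab{z_2z_xz_5z_7}=0\}$, $x=3,4$. We have $z_a=Z_a$ for $2\leq a\leq6$, and $z_7\propto W_6\cap W_7\cap W_1=(Z_6Z_7)\cap(Z_8Z_1Z_2)$. In terms of the irreducible polynomial $\ab{a(bc)(de)(fg)}=\ab{abde}\ab{acfg}-\ab{acde}\ab{abfg}$, their equations are
\begin{equation}
\begin{aligned}
D_3:&\quad \ab{2(35)(67)(81)}_Z\;\propto\;\ab{6(23)(45)(71)}_W=0,\\
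D_4:&\quad \ab{2(45)(67)(81)}_Z\;\propto\;\ab{1(23)(45)(67)}_W=0 .
\end{aligned}
\end{equation}
Both involve $Z_1,Z_2,Z_5,Z_6$ and $W_3,W_4,W_7$. By (M3), each of them excludes legs $1,\dots,7$.

The amplitude $A$ has no pole on $D_3$, on $D_4$, or at $\langle6|7+8|1]=0$. Along flag I it factorizes first into
\begin{equation}
A(7^-,8^-,1^+,-P^+)\,A(P^-,2^+,3^-,4^-,5^+,6^+).
\end{equation}
At $[6P]=0$ the second factor has a pole. Its residue is proportional to the MHV amplitude $A(R^+,2^+,3^-,4^-,5^+)$, with $R=p_6+P$, which has a pole at $\ab{23}=0$. So $\Res_{\rm I}A\neq0$.

Now divide $A=\sum_s\So_sf_s$ by the soft factor of leg 8, which is finite and non-zero on all these loci. Lemma \ref{exclude} removes the terms with $s\neq8$ and leaves
\begin{equation}\label{cond}
\Res_{\rm I}f\neq0,\qquad \Res_{\rm II}f=0,\qquad f\text{ has no pole on }D_3\text{ or }D_4 .
\end{equation}

\medskip\noindent\emph{Step 2: the form of $f$.}
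From now on we work in $K_7$ and drop the primes. The helicities of $f$ are $\p\p\m\m\p\p\m$, so each of its strings contains exactly one negative-helicity operator.

The operators \eqref{soft} are gluon components of the supersymmetric inverse soft operators. Once the MHV superamplitude $\mathcal A^{\rm MHV}$ is factored out, the positive one adds a twistor on which nothing depends. The negative one, acting on $\mathcal A^{\rm MHV}$, produces a single five-bracket \cite{Bullimore,AllLoop}
\begin{equation}
[abcde]=\frac{\delta^{0|4}(\ab{abcd}\chi_e+\text{cyclic})}{\ab{abcd}\ab{bcde}\ab{cdea}\ab{deab}\ab{eabc}} .
\end{equation}
Thus $f$ is the $\eta_3^4\eta_4^4\eta_7^4$ component of
\begin{equation}
\mathcal A^{\rm MHV}\,\frac1{5!}\sum C_{abcde}\,[abcde],
\end{equation}
with constant, totally antisymmetric $C$. Put $d_{abcd}=\sum_eC_{abcde}$. Antisymmetry gives $\sum_xd_{57x2}=0$, that is,
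\begin{equation}\label{dd}
d_{5712}-d_{5672}+d_{5732}+d_{5742}=0 .
\end{equation}
In the simplex picture of Hodges \cite{Hodges}, this says that a boundary has no boundary.

\medskip\noindent\emph{Step 3: the residues of $f$.}
On $\ab{abcd}=0$ there is a linear relation $\sum_m\gamma_mz_m=0$ among the four twistors. The residue of $[abcde]$ there is $\delta^{0|4}(\sum\gamma_m\chi_m)/(\gamma_a\gamma_b\gamma_c\gamma_d)$, up to a sign that does not depend on $e$. The residue of $f$ on $D_x$ is therefore $d_{57x2}$ times a fixed function.

This function is not zero. To see it, take $\chi_m=\sum_{r<m}\ab{rm}\eta_r$ and $\xi_r=\sum_{m>r}\gamma_m\ab{rm}$. The gluon component of the Grassmann delta functions is the fourth power of
\begin{equation}
\xi_3\ab{47}+\xi_4\ab{73}+\xi_7\ab{34}=
\begin{cases}\phantom{-}\gamma_5\ab{34}\ab{57}&\text{on }D_3,\\ -\gamma_2\ab{34}\ab{27}&\text{on }D_4,\end{cases}
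\end{equation}
where we used the Schouten identity and $\sum\gamma_m\lambda_m=0$. Neither expression vanishes. So \eqref{cond} gives $d_{5732}=d_{5742}=0$, and \eqref{dd} becomes
\begin{equation}\label{equal}
d_{5712}=d_{5672}.
\end{equation}

At $\ab{a\,a{+}1}=0$ the supertwistors $z_a$ and $z_{a+1}$ become proportional, and $\mathcal A^{\rm MHV}$ has a simple pole. A five-bracket that contains both labels tends to zero, since its numerator vanishes to fourth order and its denominator to third order. The other five-brackets are regular. Taking this residue therefore identifies the two labels.

Step 1 of flag I identifies $7$ with $1$, and step 2 is the pole $\ab{z_5z_6z_Pz_2}=0$. Step 1 of flag II identifies $6$ with $7$, and step 2 is the pole $\ab{z_5z_Qz_1z_2}=0$. Hence
\begin{equation}
\Res_{\rm I}f=(d_{5612}+d_{5672})\,\kappa_{\rm I},\qquad
\Res_{\rm II}f=(d_{5612}+d_{5712})\,\kappa_{\rm II}.
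\end{equation}
In both cases $\kappa$ is a product of two non-zero splitting factors and the residue of $A(R^+,2^+,3^-,4^-,5^+)$ at $\ab{23}=0$. So $\kappa_{\rm I}$ and $\kappa_{\rm II}$ are non-zero. By \eqref{equal}, $\Res_{\rm I}f$ and $\Res_{\rm II}f$ vanish together, which contradicts \eqref{cond}.
\end{proof}

\subsection{Soft structure of higher-point amplitudes}

To carry these obstructions to longer words we must remove legs. Individual strings do not have the correct soft limits \cite{AllLoop}, so we use collinear residues.

\begin{lemma}\label{delete}
If $n\geq5$ and $A(h)$ is constructible, then $A(h\backslash b)$ is constructible for every leg $b$.
\end{lemma}

\begin{proof}
By parity we may take $h_b=+$. Let $a=b-1$, and write $F\simeq G$ if $F-G$ is regular at $\ab{ab}=0$. On this divisor $\lambda_b=\beta\lambda_a$, and \eqref{soft} gives
\begin{equation}\label{merge}
\So_bf\simeq\frac1{\beta\ab{ab}}\,f\big(\dots,\{\lambda_a,\lb_a+\beta\lb_b\},\dots\big).
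\end{equation}
The arguments on the right are generic in $K_{n-1}$, so $\So_bf\simeq0$ only if $f=0$. Collinear factorization states that $A(h)\simeq\So_bA(h\backslash b)$. It is therefore enough to show that every string $F$ satisfies $F\simeq\So_bF'$, where $F'$ is a string or zero.

We use induction on $n$. For $n=5$, \eqref{mhv} shows that $F$ is $A(h)$ or zero, and the claim follows. For $n\geq6$ write $F=\So_cG$. There are four cases.
\begin{itemize}
\item[$\bullet$] If $c=b$, take $F'=G$.
\item[$\bullet$] If $c=a$ and $h_a=+$, the soft factor tends to $\beta/\ab{ab}$. The function $G$ is evaluated on the spinors $\{\beta\lambda_a,\beta^{-1}(\lb_a+\beta\lb_b)\}$. Little-group scaling gives a factor $\beta^{-2}$, so we recover \eqref{merge} with $F'=G$.
\item[$\bullet$] If $h_c=-$ and $c\in\{a-1,a,b+1\}$, a motion of $c$ changes $\ab{ab}$. Then $F\simeq0$ by Lemma \ref{exclude}.
\item[$\bullet$] Otherwise $\pi_c$ fixes $\lambda_a$ and $\lambda_b$. By induction $G\simeq\So_bG'$, so $F\simeq\So_c\So_bG'$. We claim that $\So_c\So_bG'\simeq\So_b\So_cG'$, so that $F'=\So_cG'$. This is clear from \eqref{merge} unless $c=b+1$ and $h_c=+$. In that case, on the divisor, the soft factor of $c$ and the shift of $\lb_{c+1}$ are unchanged when $\lambda_b$ is replaced by $\lambda_a$. The shift of $\beta\lb_b$ is $\frac{\ab{c{+}1\,c}}{\ab{c{+}1\,a}}\lb_c$, which is the required shift of the merged spinor.\qedhere
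\end{itemize}
\end{proof}

Lemma \ref{delete} and Propositions \ref{w2} and \ref{w1} prove the ``only if'' part of Theorem \ref{main}. We next list the words that remain. A \emph{block} is a maximal run of equal letters, and it is \emph{long} if it has at least two letters.

\begin{lemma}\label{words}
A word with both signs avoids $w_1$ and $w_2$ if and only if, up to rotation, reflection and parity, it is one of
\begin{equation*}
\text{\rm(a) }\p^a\m^b,\qquad
\text{\rm(b) }\p^a\m\p^b\m^c,\qquad
\text{\rm(c) }\p^a\m\p^b\m\p^c\m,\qquad
\text{\rm(d) }\p\m\p^a\m^b\p\m,\qquad
\text{\rm(e) }(\p\m)^4,
\end{equation*}
with $a,b,c\geq1$.
\end{lemma}

\begin{proof}
The word $w_1$ has four long blocks. The word $w_2$ has six blocks, of which two opposite ones are long. A word with two blocks contains neither. A word with four blocks cannot contain $w_2$, and it contains $w_1$ exactly when all its blocks are long. This gives (a) and (b).

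A word with six blocks contains $w_2$ exactly when two opposite blocks are long. It contains $w_1$ exactly when it still does so after the deletion of one block, that is, when three consecutive blocks are long. If neither happens, the long blocks either all have the same sign or form one adjacent pair. This gives (c) and (d).

Any word with at least eight blocks, other than (e), contains $\p\p\m\p\m\p\m\p\m$ up to parity, and hence contains $w_2$. The word (e) has eight letters and differs from $w_1$ and $w_2$.
\end{proof}

\subsection{Soft reconstruction of amplitudes}

Take $h_1=+$ and $h_n=-$, and apply the BCFW shift $\hat\lambda_1=\lambda_1+z\lambda_n$, $\hat\lb_n=\lb_n-z\lb_1$. The amplitude is the sum over $2\leq i\leq n-2$ and $\epsilon=\pm$ of
\begin{equation}
B_\epsilon(h_1\dots h_i|h_{i+1}\dots h_n)=A(\hat1,\dots,i,-\hat P^{\epsilon})\,\frac1{P^2}\,A(\hat P^{-\epsilon},i+1,\dots,\hat n).
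\end{equation}
We convert these terms into strings with two rules.
\begin{itemize}
\item[(R1)] The two-particle terms are soft cores (\cite{BL}, section 4.1). The term $B_\epsilon(\p\,h_2|\dots)$ equals $\So_1A(h\backslash1)$ if $\epsilon=-h_2$. The term $B_\epsilon(\dots|h_{n-1}\,\m)$ equals $\So_nA(h\backslash n)$ if $\epsilon=h_{n-1}$. For the other value of $\epsilon$ they vanish.
\item[(R2)] Call a leg $s$ \emph{admissible} if $2\leq s\leq i-1$ or $i+2\leq s\leq n-1$, with $h_s=-$ if $s=2$ and $h_s=+$ if $s=n-1$. Suppose that one factor of $B_\epsilon$ is a sum of its soft cores at admissible legs. Then $B_\epsilon$ is the corresponding sum of operators $\So_s$, each acting on the BCFW term with $s$ deleted.
\end{itemize}
To prove (R2), note that $\pi_s$ fixes $P$, $\lb_1$ and $\lambda_n$, and hence fixes $z$, $\hat P$ and the other factor. The soft factor and the coefficients in $\pi_s$ involve neither $\lambda_1$ nor $\lb_n$. So $\So_s$ commutes with the BCFW shift. This way of inserting legs into one factor comes from \cite{BL,NandanWen}.

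In (R2) we use \eqref{mhv} and the split-helicity recursion \cite{Split,Ras3}
\begin{equation}\label{split}
A(h)=\So_1A(h\backslash1)+\So_nA(h\backslash n),\qquad h=\p^a\m^b .
\end{equation}
The latter follows from (R1), because every multi-particle term has a vanishing factor. We call a BCFW term \emph{reducible} if the two rules turn it into an integer combination of soft operators acting on amplitudes of shorter subwords.

\medskip\noindent\emph{A seven-point example.}
For $A(1^-,2^-,3^+,4^-,5^+,6^+,7^+)$ we shift legs $3$ and $2$. The rules give
\begin{equation}
A(h)=\So_2A(h\backslash2)+\So_3A(h\backslash3)+\So_4A(h\backslash4)+\So_5\So_4\So_3A(1^-,2^-,6^+,7^+).
\end{equation}
The first three terms are those shown in figure 2 of \cite{Ras1}. The fourth is also needed, since it alone has the pole $P_{712}^2=0$.

\medskip\noindent\emph{Two special terms.}
Not every term reduces in this way. For the words of Lemma \ref{words}, however, only two further terms will be needed:
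\begin{equation}
X_6=B_-(\p\p\m|\p\m\m),\qquad X_7=B_-(\p\p\m\p|\p\m\m).
\end{equation}
We obtain them by computing the same amplitude with two different shifts.

The only multi-particle term of $A(\p\m\m\p\p\m)$ is $B_+(\p\m\m|\p\p\m)$. It reduces by the removal of leg 2. This amplitude is thus an integer combination of strings, and so is its rotation $A(\p\p\m\p\m\m)$. In the rotated labelling the expansion reads
\begin{equation}
A(\p\p\m\p\m\m)=\So_1A(\p\m\p\m\m)+\So_6A(\p\p\m\p\m)+X_6 .
\end{equation}
Hence $X_6$ is an integer combination of strings.

The multi-particle terms of $A(\p\p\m\m\p\p\m)$ are $B_-(\p\p\m|\m\p\p\m)$ and $B_+(\p\p\m\m|\p\p\m)$. Their right factors are MHV, and both terms reduce by the removal of admissible positive legs. The smaller amplitudes that occur are MHV, $\overline{\rm MHV}$ or the six-point amplitude above. So this amplitude is also an integer combination of strings. After a rotation,
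\begin{equation}
A(\p\p\m\p\p\m\m)=\So_1A(\p\m\p\p\m\m)+\So_7A(\p\p\m\p\p\m)+\So_5X_6+X_7 .
\end{equation}
The first amplitude on the right is a reflection of $A(\p\p\m\p\m\m)$, and the second is MHV. Hence $X_7$ is an integer combination of strings.

\medskip\noindent\emph{The general case.}
We now prove the ``if'' part of Theorem \ref{main} by induction on $n$, starting from $n\leq5$, where \eqref{mhv} applies. Subwords of an avoiding word also avoid $w_1$ and $w_2$. It is therefore enough to show that each multi-particle term is reducible, or is an integer combination of soft operators acting on $X_6$ and $X_7$.

One reduction occurs repeatedly. Consider an MHV left factor with external helicities $\p^a\m\p^r$ and $\epsilon=-$, and remove its admissible positive legs.
\begin{itemize}
\item[(L1)] If $a=1$, we reach $B_-(\p\m\p|\dots)$. Leg 2 can then be removed and (R1) applies, so the term is reducible.
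\item[(L2)] If $a\geq2$, we reach $B_-(\p\p\m|\dots)$ or $B_-(\p\p\m\p|\dots)$.
\end{itemize}
We go through the list of Lemma \ref{words}, with the words labelled as written there.

\smallskip\noindent(a) This is \eqref{split}.

\smallskip\noindent(b) In a non-zero multi-particle term the cut lies after the isolated negative leg and before the last positive leg. So $\epsilon=-$, and (L1) or (L2) applies. The right factor is split, with external helicities $\p^r\m^c$, where $r\geq1$ and $c\geq2$.

If $r\geq2$ and $c\geq3$, the two legs at the boundary between these blocks are admissible, and we apply \eqref{split} there. If $r=1$ and $c\geq3$, the factor is $\overline{\rm MHV}$ and we remove the first negative leg. If $r\geq2$ and $c=2$, it is MHV and we remove the last positive leg. Every branch ends with $\p\m\m$ on the right. In case (L2) we therefore arrive at $X_6$ or $X_7$.

\smallskip\noindent(c) Both factors of a multi-particle term are MHV. Suppose that the external helicities on the right are $\p^r\m$ or $\m\p^c\m$. Removing the admissible positive legs leaves two external legs, so the term is reducible. Otherwise the right side is $\p^r\m\p^c\m$ with $r\geq1$, and it reduces to $\p\m\m$. The left side then falls under (L1) or (L2), and in case (L2) we arrive at $X_6$ or $X_7$.

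\smallskip\noindent(d) For $i\leq a+2$ the left side is $\p\m\p^{i-2}$, and (L1) applies. For larger $i$ the right side is $\m^r\p\m$, and the reflected parity conjugate of (L1) applies.

\smallskip\noindent(e) The cuts $i=3$ and $i=5$ are treated as in (d). In $B_+(\p\m\p\m|\p\m\p\m)$ the left factor is MHV. We remove leg 3 and then leg 2, so this term is reducible. In $B_-(\p\m\p\m|\p\m\p\m)$ the left factor is $\overline{\rm MHV}$ and the right one is MHV. Removing legs 2 and 7 gives $X_6$.

\smallskip
This completes the proof of Theorem \ref{main}. \hfill$\square$

\medskip
Lemma \ref{words} also counts the non-zero constructible amplitudes. For $n\geq7$, and up to the words (e), the labelled configurations are as follows.
\begin{itemize}
\item[$\bullet$] Type (a) contributes $n(n-3)$.
\item[$\bullet$] Type (b) contributes $2\big[\binom n4-\frac n{n-4}\binom{n-4}4\big]=n(n^2-8n+17)$.
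\item[$\bullet$] Type (c) contributes $n(n-4)(n-5)/3$.
\item[$\bullet$] Type (d) with $a,b\geq2$ contributes $2n(n-7)$. The other words of type (d) are already counted in (c).
\end{itemize}
The total is
\begin{equation}
N(n)=\tfrac43\,n(n-1)(n-5).
\end{equation}
At $n=7$ this is $112=2^7-2-14$, the number of all non-zero amplitudes. At $n=8$ the two alternating words must be added. This gives $226$ out of $238$, and the twelve missing words are the rotations of $w_1$ and $w_2$. For $n\geq9$ the count $N(n)$ is exact.

\subsection{Soft shells in a fixed helicity sector}

Most amplitudes are thus not constructible. Even so, in each N$^k$MHV sector finitely many seeds are enough. Soft operators of non-adjacent positive legs commute, since they delete different twistors $Z_s$. For a set $U$ of such legs we write $\So_U=\prod_{s\in U}\So_s$.

\begin{theorem}\label{shell}
Let $h$ have $k+2$ negative letters, with $k\geq1$. Let $I$ be a set of $2k+1$ pairwise non-adjacent positive legs, and suppose that at least two positive legs lie outside $I$. Then
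\begin{equation}\label{incl}
A(h)=\sum_{\emptyset\neq U\subseteq I}(-1)^{|U|+1}\,\So_U\,A(h\backslash U).
\end{equation}
Consequently, every N$^k$MHV gluon amplitude is an integer combination of positive-helicity soft operators acting on N$^k$MHV amplitudes with at most $5k+2$ legs.
\end{theorem}

\begin{proof}
We use the MHV rules \cite{CSW} in the momentum twistor form of \cite{BMS}. The ratio $M_k$ of the N$^k$MHV and MHV superamplitudes is a sum over sets of $k$ non-crossing diagonals in the polygon of regions $x_i=(Z_{i-1}Z_i)$. The value of a diagram depends only on a reference twistor, on the pairs $Z_{i-1},Z_i$ at the ends of its diagonals, and on how the diagonals join them.

Deleting $Z_s$ replaces $x_s$ and $x_{s+1}$ by the single region $(Z_{s-1}Z_{s+1})$. Consider the alternating sum
\begin{equation}
\sum_{U\subseteq I}(-1)^{|U|}M_k(Z\backslash U).
\end{equation}
Say that a diagram \emph{touches} $s\in I$ if a diagonal ends on $x_s$ or $x_{s+1}$ when $s\notin U$, or on the merged region when $s\in U$. These regions are distinct for different $s$. A diagram has only $2k$ ends, so it misses some $s\in I$.

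Take the first such $s$, and add it to $U$ or remove it from $U$. This keeps the diagram, its value and the set of touched legs, and it reverses the sign. The terms therefore cancel in pairs. Multiplying by the MHV superamplitude and taking the gluon component gives \eqref{incl}.

If $n\geq5k+3$, there are at least $4k+1$ positive legs. Choosing alternate legs in each positive block gives at least $2k+1$ non-adjacent ones, and we take $2k+1$ of them as $I$. At least $2k\geq2$ positive legs remain. We can thus apply \eqref{incl} repeatedly until $n\leq5k+2$.
\end{proof}

For any $s\in I$, the terms of \eqref{incl} with $U\neq\{s\}$ give the soft shell of $s$ in closed form.

\section{Conclusion}

We have determined exactly when a gluon tree amplitude can be reconstructed with the soft operators \eqref{soft}. The only obstructions are two eight-letter helicity patterns. Every seven-point amplitude is constructible, so neither of the two eight-point amplitudes is a linear combination of its soft cores, however many cores are used. The proposal of \cite{Ras1} therefore fails in general. For the five families that avoid both patterns, section 3.3 gives an explicit algorithm. In a fixed N$^k$MHV sector, Theorem \ref{shell} replaces the three-core proposal by an identity on $2k+1$ legs.

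The obstruction concerns operators that insert a gluon between its colour neighbours and preserve all helicities. It is compatible with the supersymmetric construction of \cite{NandanWen} and with the uniqueness results of \cite{Rodina}. A natural next problem is to find the smallest enlargement of this set of operators that generates every gluon amplitude without using superpartners.

\end{document}
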